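# Cube root convergence of empirical level sets without a Hausdorff margin condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The excess mass, minimum volume and maximum probability sets estimate a convex level set $L$ of a density. Berthet and Einmahl found their limit laws at rate $n^{-1/3}$, assuming that the loss of excess mass dominates the squared Hausdorff distance to $L$. We remove this assumption. For Vapnik–Chervonenkis classes an $L^2$ condition suffices, and it is automatic when the density crosses the level transversally. For the class of all planar convex sets, cube root convergence holds if and only if the boundary of $L$ consists, up to a null set, of segments whose lengths are summable to the power $2/3$. We identify the joint limit in that case. We also find the exact order of the error of all three estimators for every planar convex body $L$.

*MSC.* Primary 62G05, 62G20; secondary 60F17, 52A10.

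*Keywords.* Convex level set, cube root asymptotics, excess mass, inscribed polygon, minimum volume set.

## 1. Introduction

### 1.1 The level set and its estimators

Let $X_1,\dots,X_n$ be independent points of $\mathbb R^d$ with law $P$ and empirical measure $P_n$. Suppose that $P$ has a continuous density $f$ with respect to Lebesgue measure $\mu$. We study the fluctuations of three estimators of a level set of $f$, regarded as random sets.

**The target.** Fix $\lambda>0$. We assume that $L=\{f\ge\lambda\}$ is a convex body with boundary $S=\{f=\lambda\}$, and we place the origin in its interior. Put $v=\mu(L)$ and $p=P(L)$.

**The estimators.** Let $\mathcal A$ be a class of closed convex sets with $L\in\mathcal A$. The excess mass, minimum volume and maximum probability sets are
$$
\begin{aligned}
L_{1,n}&\in\arg\max\{P_n(A)-\lambda\mu(A):A\in\mathcal A\},\\
L_{2,n}&\in\arg\min\{\mu(A):A\in\mathcal A,\ P_n(A)\ge p\},\\
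L_{3,n}&\in\arg\max\{P_n(A):A\in\mathcal A,\ \mu(A)\le v\}.
\end{aligned}
$$
We assume that they exist and that the suprema below are measurable. Our results hold for any measurable choice of optimizers.

**Earlier work.** The excess mass method goes back to Hartigan (1987) and Müller and Sawitzki (1991). Polonik (1995, 1997) bounded the errors of excess mass and minimum volume sets. For the excess mass set over planar convex sets his bound is $n^{-2/7}$, which is the minimax rate (Tsybakov, 1997). Kim and Pollard (1990) developed cube root asymptotics for finite-dimensional parameters.

The limit theory for the sets themselves is due to Berthet and Einmahl (2022), cited below as BE with the numbering of their arXiv version. Building on Einmahl and Khmaladze (2011), they show that $L_{j,n}\triangle L$, magnified by $n^{1/3}$, converges to the argmax of a drifted Wiener process. The limit is the same for $j=2,3$.

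Their condition (2.15) bounds the loss of excess mass from below by the squared Hausdorff distance to $L$. It fails as soon as $\mathcal A$ can cut small caps off $L$. Indeed, if $d\ge2$ and $f$ is Lipschitz, removing a cap of depth $z$ at an exposed point moves $L$ by order $z$ but loses only $o(z^2)$ of excess mass. For such $f$ their theorems therefore do not cover the class of all planar convex sets, although it appears among their examples.

### 1.2 Overview of the results

**VC classes.** Theorem 3.1 proves the limit theorem of BE for Vapnik–Chervonenkis (VC) classes in any dimension, with the Hausdorff distance replaced by an $L^2$ distance. Most of their auxiliary conditions also become unnecessary.

**All planar convex sets.** Theorem 3.2, our main result, gives a necessary and sufficient condition on $L$ for cube root convergence, together with the joint limit. Theorem 3.3 gives the exact order of the error for every $L$. Faster rates at flat or polygonal targets are known in other models; see Brunel (2013), Chen and Wellner (2016), and Cai, Guntuboyina and Wei (2018).

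**The method.** Under our criterion the rescaled maximum of the empirical criterion need not stay bounded, so the usual argmax argument does not apply. We control outward errors by half-plane cuts combined with the penalization of Ekeland (1974). We control inward errors through the approximate invariance of the noise under dilations. Similar invariances are used for Brownian motion with parabolic drift (Groeneboom, 1989) and for random interfaces (Dembin, Elboim, Hadas and Peled, 2024). The lower bounds use families of caps in the spirit of Bárány and Larman (1988).

**Organization.** Section 2 fixes the notation and conditions. Section 3 states and discusses the theorems, and Section 4 proves them.

## 2. Setup, notation and conditions

### 2.1 The geometrical framework

**Magnification.** Write $\varepsilon=n^{-1/3}$. Every $x\ne0$ is uniquely of the form $x=\pi/(1-\varepsilon y)$ with $\pi\in S$ and $y<1/\varepsilon$. Put $\tau_n(x)=(\pi,y)$, a point of the cylinder $S\times\mathbb R$. Let $\sigma$ be surface measure on $S$ weighted by $\langle\pi,u(\pi)\rangle$, where $u$ is the outer unit normal. Then
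$$d\mu=\varepsilon(1-\varepsilon y)^{-d-1}\,d\sigma(\pi)\,dy.\tag{2.1}$$
Norms $\|\cdot\|_q$ refer to $\sigma$.

**Heights.** If $A$ has the origin in its interior, let $\gamma_A(x)=\inf\{r>0:x\in rA\}$, and define the *height* of $A$ by
$$h_A=(1-\gamma_A)/\varepsilon\quad\text{on }S.$$
For other sets put $h_A=0$. Let $\mathcal A(t)$ consist of the sets in $\mathcal A$ with the origin in their interior and $\varepsilon\|h_A\|_\infty\le t$. For these sets $1_A-1_L=\chi_{h_A}\circ\tau_n$, where
$$\chi_h(\pi,y)=1\{0<y\le h(\pi)\}-1\{h(\pi)<y\le0\}.$$
Convergence of heights in $L^1(\sigma)$ thus means convergence in measure of the magnified symmetric differences, as in BE. They magnify along normals rather than rays, which multiplies limiting heights by $\langle\pi,u(\pi)\rangle$.

**Noise and drift.** Let $W$ be white noise on $S\times\mathbb R$ with intensity $d\sigma\,dy$, and write $W(h)$ for $W(\chi_h)$. The magnified loss of excess mass is
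$$D_n(A)=\varepsilon^{-2}\int_{A\triangle L}|f-\lambda|\,d\mu .$$
The letters $c,C$ denote positive constants, and $t_0$ is a small fixed number.

### 2.2 The conditions

**$H_1$ (margin).** $D_n(A)\ge c\|h_A\|_2^2$ for all $A\in\mathcal A(t_0)$.

This condition does not depend on $n$. It holds for *every* class if $|f(x)-\lambda|\ge c\operatorname{dist}(x,S)$ near $S$.

**$H_2$ (limit class).** There are a class $\mathcal H\subset L^1(\sigma)$ and a function $D:\mathcal H\to[0,\infty)$ with the following two properties.

- If $D_n(A_n)$ is bounded along a subsequence, then along a further subsequence $h_{A_n}\to h\in\mathcal H$ in $L^1$, with $D(h)\le\liminf D_n(A_n)$.
- Every $h\in\mathcal H$ is the $L^1$ limit of some $h_{A_n}$, $A_n\in\mathcal A$, with $D_n(A_n)\to D(h)$.

**$H_3$ (dilations).** $\mathcal A$ is closed under $A\mapsto rA$ for $r>0$, and $|f(x)-\lambda|\le C\operatorname{dist}(x,S)$ near $S$.

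**$H_4$ (regular density).** Near $S$, $f$ is Lipschitz and $|f(x)-\lambda|\ge c\operatorname{dist}(x,S)$. For $\sigma$-almost every $\pi$ the limits
$$g_\pm(\pi)=\lim_{t\to0\pm}\frac{\lambda-f(\pi/(1-t))}{t}$$
exist.

Under $H_4$ we put
$$D(h)=\tfrac12\int(g_+h_+^2+g_-h_-^2)\,d\sigma.\tag{2.2}$$
Condition $H_4$ does not restrict the shape of $L$, as the density proportional to $e^{-\gamma_L}$ shows.

## 3. Main results

Put $G(h)=\sqrt\lambda\,W(h)-D(h)$. We use a version of $W$ that is $L^1$-continuous on sets where $D$ is bounded. The proofs construct such a version on each index class that we need.

### 3.1 Convergence for VC classes

**Theorem 3.1.** *Let $\mathcal A$ be a VC class, and assume $H_1$ and $H_2$. Almost surely $G$ has a unique maximizer $Z$ on $\mathcal H$, and $h_{L_{1,n}}\to Z$ in distribution in $L^1(\sigma)$.*

*If $H_3$ also holds, then almost surely $G$ has a unique maximizer $Z^*$ on $\{h\in\mathcal H:\int h\,d\sigma=0\}$, and*
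$$(h_{L_{1,n}},h_{L_{2,n}},h_{L_{3,n}})\xrightarrow{\ d\ }(Z,Z^*,Z^*)\quad\text{in }L^1(\sigma)^3.\tag{3.1}$$

### 3.2 Convergence for all planar convex sets

Let $d=2$. The *edges* $E_1,E_2,\dots$ of $L$ are the maximal segments of positive length in $S$. With $|\cdot|$ denoting length, our criterion is
$$\sum_i|E_i|=|S|\qquad\text{and}\qquad\sum_i|E_i|^{2/3}<\infty.\tag{3.2}$$
Let $\mathcal C_i$ be the class of square integrable concave functions on $E_i$, extended by zero, and let $\bar G_i=\sup_{\mathcal C_i}G$. For $h\in L^1(\sigma)$ put
$$R(h)=\sum_i\{\bar G_i-G(h1_{E_i})\}\tag{3.3}$$
if $h1_{E_i}\in\mathcal C_i$ for all $i$, and $R(h)=\infty$ otherwise.

**Theorem 3.2.** *Let $\mathcal A$ be the class of all closed convex subsets of $\mathbb R^2$, and assume $H_4$.*

*(i) Suppose that (3.2) holds. Almost surely $R$ has a unique zero $Z$ in $L^1(\sigma)$, whose restriction to $E_i$ maximizes $G$ on $\mathcal C_i$. It also has a unique minimizer $Z^*$ on $\{\int h\,d\sigma=0\}$. The convergence (3.1) holds.*

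*(ii) If (3.2) fails, then $n^{1/3}\mu(L_{j,n}\triangle L)\to\infty$ in probability for $j=1,2,3$.*

The error has an explicit order in both cases. Define
$$r_n=\inf_\Pi\Big\{\mu(L\setminus\Pi)+n^{-1/3}\sum_{e\text{ side of }\Pi}|e|^{2/3}\Big\},$$
where $\Pi$ ranges over the convex polygons with vertices on $S$.

**Theorem 3.3.** *In the setting of Theorem 3.2, for every convex body $L$ and $j=1,2,3$, both $\mu(L_{j,n}\triangle L)/r_n$ and its reciprocal are $O_{\mathbb P}(1)$.*

Let $\varphi_n(h)=\{\pi/(1-t):\pi\in S,\ t\le\min(\varepsilon h(\pi),1/2)\}$. Skorokhod's representation and (2.1) turn (3.1) into the form used by BE.

**Corollary 3.1.** *Whenever (3.1) holds, $n^{1/3}\mu(L_{2,n}\triangle L_{3,n})\to0$ in probability. On a suitable probability space, with $(Z_1,Z_2,Z_3)=(Z,Z^*,Z^*)$,*
$$n^{1/3}(\mu+P)\big(L_{j,n}\triangle\varphi_n(Z_j)\big)\xrightarrow{\ \mathbb P\ }0,\qquad j=1,2,3.$$

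### 3.3 Discussion and examples

**Comparison with BE.** Their margin condition is $H_1$ with the supremum norm in place of the $L^2$ norm. Condition $H_2$ plays the role of their conditions defining the limit class and its drift. We need no counterpart of their (2.12), (2.16) or (3.2), and no entropy assumption on the limit class. For $j=2,3$, condition $H_3$ replaces their (2.11) and (3.4)–(3.8). It is not implied by them, but balls, ellipsoids and polytopes are all closed under dilations.

**Polytopes.** Assume $H_4$ and $d\ge2$. Let $\mathcal A$ consist of the polytopes with at most $k$ facets, and let $L$ have fewer than $k$ facets. The Hausdorff condition fails, because a vertex can be cut off.

Theorem 3.1 applies with the drift (2.2). Here $\mathcal H$ consists of the functions that are concave and piecewise affine on each facet, with at most $k$ pieces in total. To check $H_2$, note that $\gamma_A$ is a maximum of $k$ linear forms, and that bounded sets of concave functions in $L^2$ are relatively compact in $L^1$. A form that stays active inside a facet converges to the form defining that facet. Conversely, perturbing these forms by order $\varepsilon$ produces any element of $\mathcal H$.

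**Planar level sets.** Every polygon satisfies (3.2). For the square, Einmahl and Khmaladze (2011, Example 2) identified the bounded concave functions as the local limit class.

If $S$ is of class $C^2$, then (3.2) fails and $r_n\asymp n^{-2/7}$. Indeed, on an arc of positive curvature a side of length $\ell$ costs order $\ell^3+\varepsilon\ell^{2/3}$.

All intermediate exponents occur. Let $L$ be inscribed in a circle, with consecutive edges of lengths $|E_i|\asymp i^{-\alpha}$, where $\alpha>1$. Then
$$r_n\asymp\begin{cases}n^{-1/3},&\alpha>3/2,\\ n^{-1/3}\log n,&\alpha=3/2,\\ n^{-(3\alpha-1)/(7\alpha)},&\alpha<3/2.\end{cases}$$
For the upper bound, keep the edges longer than $n^{-1/7}$ and use sides of about that length elsewhere. For the lower bound, note that bypassing an endpoint of such an edge costs area of order $|E_i|^3\gtrsim\varepsilon|E_i|^{2/3}$.

**What is not covered.** When (3.2) fails we obtain the order of the error but no limit law. We do not treat the class of all convex sets in dimension $d\ge3$.

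## 4. Proofs

Put $t_n=1/\log n$, $\mathcal A_n=\mathcal A(t_n)$ and $\nu_n=\varepsilon^{-2}(P_n-P)$. Define
$$w_n(A)=\nu_n(A)-\nu_n(L),\qquad G_n=w_n-D_n,\qquad F_n=\sup_{\mathcal A_n}G_n\ge0 .$$
Thus $\varepsilon^2G_n(A)$ is the empirical excess mass of $A$ minus that of $L$. We call $R_n(A)=F_n-G_n(A)$ the *regret* of $A$. Also put
$$M_n(A)=\mu(A\triangle L)/\varepsilon,\qquad V_n(A)=(\mu(A)-v)/\varepsilon .$$

Replacing $1_A-1_L$ by $\chi_h\circ\tau_n$ defines $w_n(h)$, $D_n(h)$ and $G_n(h)$ for a function $h$. These are additive over disjoint supports. If $h_n\to h$ in $L^1$ and $\varepsilon\|h_n\|_\infty\to0$, then Lindeberg's theorem and (2.1) give $w_n(h_n)\to\sqrt\lambda W(h)$ in distribution, jointly for finitely many such sequences.

### 4.1 Localization and constraints

This subsection applies to all three theorems. Let $\Omega_n=\sup\{|(P_n-P)(A)|:A\in\mathcal A,\ A\subset2L\}$. Then $\mathbb E\Omega_n^2\le C/n$, by the VC property or by Lemma 4.6 below.

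**Lemma 4.1.** *There are events of probability tending to one on which every $A\in\mathcal A$ with $G_n(A)\ge-n^{1/6}$ lies in $\mathcal A_n$, and on which, uniformly over $\mathcal A(2t_n)$,*
$$
\begin{gathered}
M_n(A)=(1+o(1))\|h_A\|_1,\qquad V_n(A)=\int h_A\,d\sigma+o(M_n(A)),\\
(P_n(A)-p)/\varepsilon=\lambda V_n(A)+o(1+M_n(A)).
\end{gathered}\tag{4.1}
$$

*Proof.* If $A\notin\mathcal A(t_0)$, convexity shows that $A\triangle L$ contains a ball of fixed radius inside a fixed compact set. Since $f\neq\lambda$ off $S$, this gives $D_n(A)\ge cn^{2/3}$.

On $\mathcal A(t_0)$ the functions $1-\gamma_A$ are uniformly Lipschitz, so $\|1-\gamma_A\|_\infty^{d+1}\le C\|1-\gamma_A\|_2^2$. By $H_1$,
$$D_n(A)\ge cn^{2/3}t_n^{d+1}\qquad(A\notin\mathcal A_n).\tag{4.2}$$
Now $w_n=o_{\mathbb P}(n^{2/3})$ uniformly on $\mathcal A$, by the Glivenko–Cantelli theorem for convex sets (Ranga Rao, 1962). On $\mathcal A(t_0)$ we have $|w_n|\le2n^{2/3}\Omega_n$. This proves the first claim. On the event $\Omega_n\le n^{-2/5}$, (4.1) follows from (2.1) and the continuity of $f$. ∎

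Let $b=b_n\ge c$. A *$b$-crossing* is a one-parameter family $(A_u)$ in $\mathcal A(2t_n)$, with $M_n(A_u)\le Cb$, along which $V_n$ moves continuously between a value at most $-b$ and a value at least $b$.

**Lemma 4.2.** *On the events of Lemma 4.1 and for large $n$, every $b$-crossing satisfies*
$$G_n(L_{j,n})\ge\inf_uG_n(A_u),\qquad j=1,2,3.$$
*If a $b$-crossing exists, then also $V_n(L_{2,n})\le o(b)$.*

*Proof.* The case $j=1$ is trivial. For $j=3$, choose $u$ with $\mu(A_u)=v$. Then $L_{3,n}$ has no less empirical mass and no more volume than $A_u$.

By (4.1), $P_n(A_u)-p$ changes sign along the family. So there are arbitrarily close $u,u'$ with $P_n(A_u)\ge p>P_n(A_{u'})$. Then $\mu(L_{2,n})\le\mu(A_u)$ and $P_n(L_{2,n})>P_n(A_{u'})$, while $\mu(A_u)-\mu(A_{u'})$ is arbitrarily small. This settles $j=2$. Finally, $V_n(A_{u'})\le o(b)$ by (4.1). ∎

**Almost sure representations.** To prove convergence in distribution, it suffices to prove it along a further subsequence of any given subsequence. By Prohorov's theorem and Skorokhod's coupling (Kallenberg, 2002, Corollary 6.12), we may therefore assume that any countable list of tight sequences of random variables converges almost surely. We may also assume that the events of Lemma 4.1 occur for all large $n$. Moment bounds pass to the limits by Fatou's lemma.

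We then argue for a fixed outcome, and sequences of sets may be indexed by any further subsequence. In the setting of Theorem 3.1, put $R=\sup_{\mathcal H}G-G$ on $\mathcal H$ and $R=\infty$ elsewhere. We shall verify the following two properties.

**(A)** Every sequence $(A_n)$ with bounded regrets has a subsequence along which $h_{A_n}\to h$ in $L^1$, with $R(h)\le\liminf R_n(A_n)$.

**(B)** There is an $h$ with $\int h\,d\sigma=0$ and $R(h)<\infty$. For each such $h$ and each $\eta>0$, there are a constant $b>0$ and, for large $n$, $b$-crossings on which $R_n\le R(h)+\eta$.

**Lemma 4.3.** *Under (A), the sequence $h_{L_{1,n}}$ is relatively compact in $L^1$, and its limit points are zeros of $R$. Under (A) and (B), the sequences $h_{L_{2,n}}$ and $h_{L_{3,n}}$ are relatively compact, and their limit points minimize $R$ on $\{\int h\,d\sigma=0\}$.*

*Proof.* The first claim holds because $R_n(L_{1,n})=0$. For $j=2,3$, Lemma 4.2 and (B) give
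$$\limsup_n R_n(L_{j,n})\le\inf\Big\{R(h):\int h\,d\sigma=0\Big\}<\infty,$$
so (A) applies. We have $V_n(L_{3,n})\le0$ and $V_n(L_{2,n})\le o(1)$. Moreover $P_n(L_{2,n})\ge p$ and $P_n(L_{3,n})\ge P_n(L)$, so (4.1) gives $V_n(L_{j,n})\ge-o(1)$. Hence the limit points have integral zero. ∎

The next lemma is a variant of Lemma 2.6 of Kim and Pollard (1990).

**Lemma 4.4.** *Almost surely $R$ has at most one minimizer of finite value on $L^1(\sigma)$, and at most one on $\{\int h\,d\sigma=0\}$.*

*Proof.* Let $\phi\in L^2(S\times\mathbb R)$ have norm one. In the case of (3.3), take it supported over one edge. Put $N=\int\phi\,dW$. Up to a term free of $h$,
$$-R(h)=\sqrt\lambda N\langle\phi,\chi_h\rangle+\Psi(h),$$
where the process $\Psi$ is independent of $N$. Given $\Psi$, the supremum over $h$ is convex in $N$, and each maximizer supplies the subgradient $\sqrt\lambda\langle\phi,\chi_h\rangle$. Subgradients are unique except at countably many values of $N$. So almost surely all maximizers agree on $\langle\phi,\chi_h\rangle$. Countably many $\phi$ determine $h$. ∎

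Thus (A) and (B) imply (3.1), including the existence and uniqueness of the limits.

### 4.2 Concentration lemmas in the plane

From now on, except in Section 4.4, we work in the setting of Theorem 3.2. Write $\rho=\rho_n=r_n/\varepsilon$.

A chord of $L$ cuts off an arc $I\subset S$ and a cap $Q$. Let $a$ be the linear form that is constant on the chord and attains $\max_La=1$ on $I$. Its value on the chord is $1-z$, and we call $z$ the *depth*. We only meet depths $z\le1/2$, and edges are arcs of depth zero. Since $L$ contains a disc about the origin, $\ell=\sigma(I)$ is comparable to the length of the chord and to the diameter of $Q$, and
$$\mu(Q)\asymp z\ell,\qquad z\le C\ell.\tag{4.3}$$

**Lemma 4.5.** *We have $c\le\rho_n\le Cn^{1/21}$. The sequence $\rho_n$ is bounded if (3.2) holds, and tends to infinity otherwise.*

*Proof.* A polygon that misses little of $L$ has perimeter at least $c$, which gives the lower bound. Divide $S$ into $O(m)$ arcs whose lengths and interior turning angles are $O(1/m)$. The resulting polygon misses area $O(m^{-2})$ and has $\sum|e|^{2/3}=O(m^{1/3})$. Taking $m\asymp n^{1/7}$ gives the upper bound.

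Clearly $\rho_n$ is nondecreasing. Under (3.2), take the polygon spanned by the first $m$ edges and let $m\to\infty$. Subadditivity of $x^{2/3}$ gives $\rho_n\le\sum|E_i|^{2/3}$.

Conversely, suppose that $\rho_n$ is bounded. Then there are inscribed polygons converging to $L$ with $\sum|e|^{2/3}\le C$. Along a subsequence, their $k$th longest sides converge, for each $k$, to non-overlapping and possibly degenerate segments in $S$. The sides after the $k$th have total length at most $Ck^{-1/2}$, and the perimeters converge to $|S|$. So the limit segments cover $S$ up to a null set, and their lengths are summable to the power $2/3$. This implies (3.2). ∎

**Lemma 4.6.** *Let $Q$ be a planar convex body, and let $P'$ be a law with density at most $\bar f$ on $Q$. With $\Gamma,\Gamma'$ ranging over convex subsets of $Q$, and $0<\theta\le1$,*
$$\mathbb E\sup_\Gamma|(P'_n-P')(\Gamma)|^2\le C\bar f\mu(Q)/n,$$
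$$\mathbb E\sup_{\mu(\Gamma\triangle\Gamma')\le\theta\mu(Q)}|(P'_n-P')(1_\Gamma-1_{\Gamma'})|\le C\theta^{1/4}\sqrt{\bar f\mu(Q)/n}+\frac{C}{n\sqrt\theta}.$$

*Proof.* By John's theorem and affine invariance we may take $Q$ inside the unit square, with area at least $c$. The $L^2(P')$ bracketing entropy of its convex subsets at radius $\eta\sqrt{\bar f\mu(Q)}$ is at most $C/\eta$ (van der Vaart and Wellner, 1996, Corollary 2.7.9). Apply Theorems 2.14.2 and 2.14.5 and Lemma 3.4.2 of that book. ∎

Put $N_n(Q)=\sup_\Gamma|\nu_n(\Gamma)|$. For $Q$ in a fixed compact set, $\mathbb EN_n(Q)^2\le C\mu(Q)/\varepsilon$.

**Lemma 4.7 (outward errors).** *Let $I_i$ be non-overlapping arcs with measures $\ell_i$ and depths $z_i$. There are variables $\xi_{i,n}\ge0$ with $\mathbb E\xi_{i,n}^2\le C$ such that, for all $A\in\mathcal A_n$ and $\kappa>0$,*
$$\sum_i\int_{I_i}(h_A)_+\,d\sigma\le\frac{CR_n(A)}\kappa+C\sum_i\Big(\frac{\ell_iz_i}\varepsilon+\kappa\ell_i+\ell_i^{2/3}\xi_{i,n}\Big).$$

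*Proof.* The class $\mathcal A_n$ is compact and $G_n$ is upper semicontinuous. Let $\tilde A$ maximize $G_n(\cdot)-\kappa\mu(\cdot\triangle A)/\varepsilon$ on $\mathcal A_n$. Then $\mu(\tilde A\triangle A)/\varepsilon\le R_n(A)/\kappa$, so it suffices to treat $\tilde A$.

Fix one arc $I$, with form $a$, and put $\Gamma=\tilde A\cap\{a>1\}$. Comparing $\tilde A$ with $\tilde A\setminus\Gamma$ and using the triangle inequality gives
$$(P_n-\lambda\mu)(\Gamma)\ge-\kappa\varepsilon\mu(\Gamma).$$
Let $l$ be the length of the base $\tilde A\cap\{a=1\}$, and let $Y=\sup_\Gamma a-1$. Since $\tilde A$ is star-shaped, $\Gamma$ lies in the trapezoid
$$\{rx:x\text{ in the base},\ 1\le r\le1+Y\}.$$
It also contains a triangle of comparable area. On $\Gamma$ we have $\lambda-f\ge c(a-1)$. Therefore
$$\varepsilon^2\nu_n(\Gamma)\ge c\,lY^2-C\kappa\varepsilon\,lY.\tag{4.4}$$

Within the cone over $I$, the set $\tilde A\setminus L$ has area at most $C\ell z+CY\min(l,\ell)$. The second term is absent unless the base meets that cone. It is at most $C\kappa\varepsilon\ell$ if $Y\le C\kappa\varepsilon$.

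In the remaining case, (4.4) gives $\varepsilon^2\nu_n(\Gamma)\ge c\,lY^2$. Choose $j,k\in\mathbb Z$ with $l\asymp2^j\ell$ and $Y\asymp2^k\varepsilon\ell^{-1/3}$. Then $\Gamma$ lies in one of $C(1+2^{-j})$ deterministic trapezoids $Q$ of area of order $2^{j+k}\varepsilon\ell^{2/3}$, and
$$N_n(Q)\ge c\,2^{j+2k}\ell^{1/3}.$$
For a given $Q$ this event has probability at most $C2^{-j-3k}$, by Chebyshev's inequality. Let $\xi$ be the supremum of $2^k\min(2^j,1)$ over the pairs $(j,k)$ for which one of these events occurs. Then $Y\min(l,\ell)\le C\varepsilon\ell^{2/3}\xi$, and
$$\mathbb P(\xi>x)\le C\sum_{2^k\min(2^j,1)>x}(1+2^{-j})2^{-j-3k}\le Cx^{-3}.\qquad∎$$

Apply the lemma to the arcs of a polygon that attains $r_n$ up to a factor 2, with $\kappa=\rho$. By (4.3),
$$\|(h_A)_+\|_1\le CR_n(A)/\rho+\rho\,\Xi_n^+,\qquad\mathbb E(\Xi_n^+)^2\le C.\tag{4.5}$$

We turn to inward errors. For $c\le K\le n^{1/6}$, let $T_KA=(1-K\varepsilon)^{-1}A$. This maps $\mathcal A_n$ into $\mathcal A(2t_n)$ and changes a height $h$ into $h^K=h+K(1-\varepsilon h)$. Under $H_4$, the derivative of the integrand of $D_n$ with respect to the height $y$ has the sign of $y$, and its modulus lies between $c|y|$ and $C|y|$. Hence, for measurable $J\subset S$,
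$$D_n(h1_J)-D_n(h^K1_J)\ge\int_J(cKh_--CKh_+-CK^2)\,d\sigma.\tag{4.6}$$
Define $U_n^K=\sup_{A\in\mathcal A_n}\{w_n(A)-D_n(T_KA)\}-F_n$. For every $A\in\mathcal A_n$,
$$U_n^K\ge D_n(A)-D_n(T_KA)-R_n(A).\tag{4.7}$$

**Lemma 4.8 (dilations).**

*(i) $\mathbb EU_n^K\le o(\sqrt K)$ and $\mathbb E(U_n^K)_-^2\le CK^2(K+\rho)^2$.*

*(ii) There are variables $\Xi_n\ge0$ with bounded means such that $\|h_A\|_1\le CR_n(A)/\rho+\rho\,\Xi_n$ for all $A\in\mathcal A_n$.*

*(iii) Let $c\le b\le n^{1/7}$ and $F_{n,b}=\sup\{G_n(A):A\in\mathcal A_n,\ M_n(A)\le b\}$. There is a random set $A^*\in\mathcal A(2t_n)$ with*
$$V_n(A^*)\ge2b,\qquad M_n(A^*)\le Cb,\qquad G_n(A^*)\ge F_{n,b}-Cb^2-O_{\mathbb P}(\sqrt b).$$

*Proof.* We first show that, for any deterministic class $\mathcal F\subset\mathcal A_n$ and any deterministic bounded function $\Psi$,
$$\mathbb E\sup_{\mathcal F}\{w_n(A)-\Psi(A)\}=\mathbb E\sup_{\mathcal F}\{w_n(T_KA)-\Psi(A)\}+o(\sqrt K).\tag{4.8}$$
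Let $P'$ be the law of $X_1/(1-K\varepsilon)$, and let $w_n'$ be the analogue of $w_n$ for a sample from $P'$. The terms involving $L$ are centred and free of $A$. So the left side of (4.8) equals $\mathbb E\sup_{\mathcal F}\{w_n'(T_KA)-\Psi(A)\}$.

Now couple the two samples maximally, point by point. The two densities differ by at most $CK\varepsilon$ on the shell $\varepsilon|y|\le2t_n$, whose area is $O(t_n)$. On $\mathcal A(2t_n)$, the process $w_n-w_n'$ is therefore the difference of the centred empirical processes of the mismatched points in the shell. Lemma 4.6, with $Q=2L$, $\bar f=CK\varepsilon$ and $\theta=Ct_n$, bounds its expected supremum by $C\sqrt K\,t_n^{1/4}+C\varepsilon t_n^{-1/2}$. This proves (4.8).

(i) By (4.2),
$$\mathbb E\Big(\sup_{\mathcal A(2t_n)}G_n-F_n\Big)\le n^{2/3}\,\mathbb E(2\Omega_n-ct_n^3)_+\le Cn^{-1/3}t_n^{-3}\to0.$$
So (4.8) with $\Psi=D_n\circ T_K$ gives the first bound. For the second, apply (4.5)–(4.7) to a set of regret zero.

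(ii) Take $K=\rho$. Part (i) gives $\mathbb E|U_n^\rho|\le C\rho^2$. By (4.6) and (4.7),
$$c\rho\|(h_A)_-\|_1\le U_n^\rho+R_n(A)+C\rho\|(h_A)_+\|_1+C\rho^2.$$
Now use (4.5).

(iii) Take $\mathcal F=\{A\in\mathcal A_n:M_n(A)\le b\}$ and $\Psi=D_n$. Let $K$ be a multiple of $b$ so large that $V_n(T_KA)\ge2b$ on $\mathcal F$. By the Efron–Stein inequality, both suprema in (4.8) have variance at most
$$4n\varepsilon^2\,\mathbb E\sup\{P_n(A\triangle L):A\in\mathcal A(2t_n),\ M_n(A)\le Cb\}\le C\varepsilon^{-1}(b\varepsilon+n^{-1/2})\le Cb.$$
Here we used $P_n(A\triangle L)=P_n(A)+P_n(L)-2P_n(A\cap L)$. The two suprema thus differ by $O_{\mathbb P}(\sqrt b)$. Also $D_n(T_KA)\le D_n(A)+Cb^2$ on $\mathcal F$, by (4.6). Take $A^*=T_KA$, where $A$ nearly attains the supremum on the right of (4.8). ∎

For a cap $Q$ of small positive depth, John's theorem gives an ellipse $O$ with $O\subset Q\subset2O$, where dilations are about its centre. Put $Q^*=4O$. We say that $A$ *spoils* $Q$ if
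$$\mu\big((A\triangle L)\cap Q^*\big)>\theta\mu(Q).$$

**Lemma 4.9.** *Let $A\in\mathcal A(t_0)$ and $\theta\le\theta_0$, where $\theta_0$ is a small absolute constant.*

*(i) If $A$ does not spoil $Q$, then $\Gamma=A\cap\{a>1-z\}$ lies in $Q^*$ and $\mu(\Gamma\triangle Q)\le\theta\mu(Q)$.*

*(ii) Among caps with non-overlapping arcs, those spoiled by $A$ have total area at most $C\theta^{-2}\mu(A\triangle L)$.*

*Proof.* (i) The convex set $\Gamma$ contains most of $O$, hence contains $O/2$. If it left $4O$, it would cover a fixed fraction of $4O\setminus2O$, and $A$ would spoil $Q$.

(ii) The set $Q^*$ has diameter at most $C\ell$ and lies in $\{|a-1|\le Cz\}$. So if $A$ spoils $Q$, then
$$\int\min(\varepsilon|h_A|,Cz)\,d\sigma\ge c\theta z\ell,$$
where the integral is over the $C\ell$-neighbourhood of the arc. Consequently $\{\varepsilon|h_A|\ge c\theta z\}$ has measure at least $c\theta\ell$ in that neighbourhood.

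By Vitali's covering lemma, the arcs of spoiled caps with depth in $[2^{-k},2^{1-k})$ have total measure at most $C\theta^{-1}\sigma\{\varepsilon|h_A|\ge c\theta2^{-k}\}$. Multiply by $2^{-k}$, sum over $k$, and use (4.3). ∎

### 4.3 Processes along an edge

Assume (3.2), so that $\rho_n$ is bounded. Fix an edge $E$, and parametrize its line affinely so that $E=[0,1]$. Constants may now depend on the edge. The map $(x,y)\mapsto x/(1-\varepsilon y)$ is projective. A set $A\in\mathcal A_n$ corresponds under it to the hypograph of the concave function $(1-\gamma_A(x))/\varepsilon$, which equals $h_A$ on $E$.

For $\delta=2^{-2},2^{-3},\dots$ put $E^\delta=[\delta,1-\delta]$. For $B=1,2,4,\dots$ with $\varepsilon B\le1/2$, consider the two boxes $|x-x_0|\le2\delta$, $|y|\le B$, where $x_0\in\{0,1\}$. Let $N_n(\delta,B)$ be the sum of $N_n$ over their images. Its $L^2(\mathbb P)$ norm is at most $C\sqrt{\delta B}$. Therefore
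$$\Upsilon_n=\sum_{\delta,B}\delta^{-2/5}B^{-2/3}N_n(\delta,B)$$
is bounded in $L^2(\mathbb P)$, and
$$N_n(\delta,B)\le\Upsilon_n\,\delta^{1/15}(\delta B^2)^{1/3}.\tag{4.9}$$

On each fixed interval with dyadic endpoints, $w_n$ converges weakly to $\sqrt\lambda W$, as a process indexed by the concave functions bounded by $B$. The limit is $L^1$-continuous. This follows from the finite-dimensional convergence and the second bound in Lemma 4.6. Also $D_n\to D$ uniformly on these classes, by dominated convergence.

Write $\ell_i=\sigma(E_i)$ and $s_m=\sum_{i>m}\ell_i$. We pass to an almost sure representation in which all the processes above converge uniformly, for all edges. We also require the convergence of $\Xi_n$, of each $\Upsilon_n$ to some $\Upsilon$, of $U_n^K$ to some $U^K$ for $K\in\mathbb N$, and of
$$\sum_{i>m}\ell_i^{2/3}\xi_{i,n}\longrightarrow\Xi^{(m)},\qquad m\in\mathbb N .$$
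By Lemma 4.8(i) and uniform integrability of the negative parts, $\mathbb EU^K\le0$. By (3.2), $\Xi^{(m)}\downarrow0$ almost surely and in mean.

Let $h$ be concave on $(0,1)$, and put $\mathcal E(\delta)=1+\int_{E^\delta}h^2$. Concavity gives
$$\delta\sup_{E^{\delta/2}}h^2\le C\mathcal E(\delta/4).$$
So (4.9) yields
$$|W(h1_{E^\delta\setminus E^{2\delta}})|\le C\Upsilon\delta^{1/15}\mathcal E(\delta/4)^{1/3}.\tag{4.10}$$
Summing over $\delta$ defines $W$ on $\mathcal C_i$, where $E=E_i$. The series converges uniformly on $L^2$ balls, which are compact in $L^1$. Thus $W$ is $L^1$-continuous on these balls, and $|W(h)|\le C\Upsilon(1+\|h\|_2^{2/3})$. It follows that $\bar G_i$ is attained and integrable.

Lipschitz functions are dense in $\mathcal C_i$ for the $L^2$ norm, as one sees by replacing $h$ by tangent lines near the endpoints. Put
$$\bar G_i^K=\sup_{k\in\mathcal C_i}\{\sqrt\lambda W(k)-D(k+K1_{E_i})\}.$$
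Vertical translation of the white noise shows that
$$\mathbb E\bar G_i^K=\mathbb E\bar G_i.\tag{4.11}$$

Now let $(A_n)$ have regrets at most $r\in\mathbb N$, and write $h_n=h_{A_n}$. By Lemma 4.8(ii), $\|h_n\|_1$ is bounded. By concavity, $h_n$ is then uniformly bounded above on each fixed edge. Lemma 4.7, with $z_i=0$ and an optimal $\kappa$, gives
$$\limsup_n\sum_{i>m}\int_{E_i}(h_n)_+\,d\sigma\le\Theta_m^+:=C\big(\sqrt{rs_m}+\Xi^{(m)}\big).\tag{4.12}$$
Hence the positive parts $(h_n)_+$ are uniformly integrable on $S$. Along a subsequence, $h_n$ converges locally uniformly inside every edge to some $h\in L^1(\sigma)$.

The next lemma lets us prescribe the heights on finitely many edges. Put $S_{m,\delta}=S\setminus\bigcup_{i\le m}E_i^\delta$.

**Lemma 4.10 (splicing).** *For such a subsequence, $h1_{E_i}\in\mathcal C_i$ for all $i$. Let $k_i\in\mathcal C_i$ be Lipschitz on $E_i$ for $i\le m$, and let $\eta>0$. For all small $\delta$ there are convex sets $A_n'$, with heights $h_n'$ equal to $k_i$ on $E_i^\delta$ for large $n$, such that*
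$$\limsup_n\int_{S_{m,\delta}}|h_n'-h_n|\,d\sigma\le\eta,$$
$$\limsup_n\{R_n(A_n')-R_n(A_n)\}\le\sum_{i\le m}\{G(h1_{E_i})-G(k_i)\}+\eta.$$
*If $k_1$ is replaced by $k_1+u1_{E_1}$ with $|u|\le1$, this holds uniformly in $u$, and $V_n(A_n')$ is continuous in $u$.*

*Proof.* Consider one edge $E=[0,1]$ with target $k$, extended affinely beyond $E$ as a concave function. The function $\psi_n(x)=(1-\gamma_{A_n}(x))/\varepsilon$ is concave on the whole line and tends to $h$ inside $E$. On $[-1,2]$ it is therefore eventually bounded above by a constant depending only on $h$. Since $\gamma_L>1$ on the line outside $E$, we have $\psi_n\to-\infty$ uniformly on compact sets disjoint from $E$.

Let $B$ be the least power of two exceeding this constant, $\sup_{[-1,2]}|k|$, and $1+\sup_{E^{\delta/2}}|h|$. Then $\delta B^2\le C\mathcal E(\delta/4)$. Let $\bar\psi_n$ be the least concave function on $[-\delta,1+\delta]$ that dominates $\psi_n$ and equals $B$ on $E^\delta$. Put
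$$\psi_n'=\min(k,\bar\psi_n).$$
This function is concave, equals $k$ on $E^\delta$, and lies between $\psi_n$ and $k$.

We describe it near $0$; the other endpoint is symmetric. The function $\bar\psi_n$ equals $\psi_n$ up to some point $x_n$ and is affine on $[x_n,\delta]$. Since $\psi_n(\delta/2)\ge-B$, the slope there is at most $4B/\delta$. Hence $\psi_n(x_n)\ge-7B$. This forces $\liminf x_n\ge0$, and by concavity $\psi_n\ge-7B$ on $[x_n,\delta]$.

It follows that wherever $\psi_n'\ne\psi_n$, both lie in $[-7B,B]$, and $x$ is within $o(1)$ of $E$. Replacing $\psi_n$ by $\psi_n'$ on $[-\delta,1+\delta]$ thus gives a locally convex gauge, hence a convex set $A_n'$.

Outside $E^\delta$, this replacement has the following effects.

- The heights change by at most $C\delta B$ in $L^1$.
- The noise $w_n$ changes by at most $2N_n(\delta,8B)$.
- Over $E\setminus E^\delta$, the drift increases by at most $D_n(k1_{E\setminus E^\delta})\le C\delta$.
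- Outside $E$, the heights change by at most $CB$ on arcs of measure $o(1)$, and the new heights there are at least $-7B$. So the drift increases by at most $CB\int((h_n)_++B)\,d\sigma$ over these arcs. This is $o(1)$ by uniform integrability.

With (4.9) we obtain
$$\liminf_n\{G_n(A_n')-G_n(A_n)\}\ge G(k1_{E^\delta})-G(h1_{E^\delta})-C\delta-C\Upsilon\delta^{1/15}\mathcal E(\delta/4)^{1/3}.\tag{4.13}$$
The left side is at most $r$. Taking $k=0$ and using (4.10), we get $\mathcal E(\delta)\le C'\mathcal E(\delta/4)^{1/3}$, with $C'$ independent of $\delta$. Since $h$ is concave and integrable, $\mathcal E(\delta)$ grows at most polynomially in $1/\delta$. Iteration then gives $\mathcal E(\delta)\le C'^{3/2}$, so $h\in L^2(E)$.

Consequently $\delta B\to0$ as $\delta\to0$, and the right side of (4.13) tends to $G(k)-G(h1_E)$. This proves the lemma for one edge.

The new sequence again has bounded regrets, and inside the other edges it has the same limits. We can therefore treat the $m$ edges successively, with $E_1$ last. One value of $B$ serves for all $|u|\le1$, which gives the final assertion. ∎

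### 4.4 Proof of Theorem 3.1

We use the local maximal inequality for VC classes (Chernozhukov, Chetverikov and Kato, 2014, Corollary 5.1). For a VC-type class of functions bounded by one, with envelope $\Phi$ and second moments at most $s^2\le P\Phi^2$, it bounds the expected supremum of $\sqrt n|P_n-P|$ by
$$C\big(s\sqrt\Lambda+\Lambda/\sqrt n\big),\qquad\Lambda=\log\big(e\sqrt{P\Phi^2}/s\big).$$
Consider the functions $1_A-1_{A'}$, restricted to a fixed subset of the shell $|y|\le Y\le t_0/\varepsilon$, whose supports have volume at most $\varepsilon\alpha$, where $\alpha\le Y$. For these the inequality gives
$$\mathbb E\sup|\nu_n|\le C\sqrt{\alpha\log(eY/\alpha)}+C\varepsilon\log(eY/\alpha).\tag{4.14}$$

Let $r\ge1$, $A\in\mathcal A_n$ and $D_n(A)\le r$. By $H_1$, the part of $A\triangle L$ where $|y|>Y$ has volume at most $C\varepsilon r/Y$. Let $h^{[Y]}$ denote $h$ truncated to $[-Y,Y]$. Summing (4.14) over dyadic layers gives, for $Y\ge\sqrt r$,
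$$\mathbb E\sup_{D_n(A)\le r}\big|w_n(h_A)-w_n(h_A^{[Y]})\big|\le Cr^{1/4}(\sqrt r/Y)^{1/4}+C\varepsilon\log^2n.\tag{4.15}$$

Taking $Y=\sqrt r$ and applying (4.14) to the truncated part gives $\mathbb E\sup_{D_n\le r}|w_n|\le Cr^{1/4}$. Summation over dyadic $r$ shows that $\sup_{\mathcal A_n}|w_n|/\sqrt{1+D_n}$ has bounded mean. Taking $Y$ large instead, (4.14) and (4.15) show that the moduli
$$\omega_n(r,\alpha)=\sup\{|w_n(A)-w_n(A')|:D_n(A),D_n(A')\le r,\ \|h_A-h_{A'}\|_1\le\alpha\}$$
satisfy $\lim_{\alpha\downarrow0}\limsup_n\mathbb E\,\omega_n(r,\alpha)=0$.

By $H_2$ and a diagonal argument, the sets $\{D\le r\}$ are compact in $L^1$. Choose a countable subset of $\mathcal H$ that is dense in each of them for $r\in\mathbb N$, with approximating sequences as in $H_2$. Pass to a representation in which $w_n$ converges along these sequences. Require also the convergence of $\sup_{\mathcal A_n}|w_n|/\sqrt{1+D_n}$ and of the moduli at rational arguments.

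The limiting moduli decrease to zero with $\alpha$. So $W$ extends continuously to each set $\{D\le r\}$. Moreover, $w_n(A_n)\to\sqrt\lambda W(h)$ whenever $D_n(A_n)$ is bounded and $h_{A_n}\to h\in\mathcal H$.

If the regrets of $(A_n)$ are bounded, then $G_n(A_n)$ is bounded below, so $D_n(A_n)$ is bounded. By $H_2$, along a subsequence $h_{A_n}\to h$ with $\limsup G_n(A_n)\le G(h)$. The second part of $H_2$ gives $\liminf F_n\ge\sup_{\mathcal H}G$. Hence $F_n\to\sup_{\mathcal H}G<\infty$, and (A) holds.

Now assume $H_3$. The function $0$ belongs to $\mathcal H$ and has integral zero. Given $h\in\mathcal H$ with integral zero, take $A_n$ as in the second part of $H_2$, and consider $(1-\varepsilon u)^{-1}A_n$ for $|u|\le\beta$. These sets have heights $h_{A_n}+u(1-\varepsilon h_{A_n})$, so they form $c\beta$-crossings. Their drifts differ from $D_n(A_n)$ by at most $C\beta(\|h_{A_n}\|_1+\beta)$. Their noise terms differ from $w_n(A_n)$ by at most $\omega_n(r,C\beta)$ for a suitable $r$. Taking $\beta$ small proves (B). Lemmas 4.3 and 4.4 complete the proof. ∎

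### 4.5 Proof of Theorem 3.2(i)

We use the representation of Section 4.3.

**Property (A).** Let $(A_n)$ have regrets at most $r\in\mathbb N$, with heights $h_n$ converging inside each edge to $h$. In Lemma 4.10 we have $R_n(A_n')\ge0$. Letting $G(k_i)$ approach $\bar G_i$ and then $m$ increase gives $R(h)\le\liminf R_n(A_n)$.

It remains to prove convergence in $L^1$. The positive parts are uniformly integrable, so it suffices to show that $\inf_m\Theta_m=0$, where
$$\Theta_m=\lim_{\delta\downarrow0}\limsup_n\int_{S_{m,\delta}}(h_n)_-\,d\sigma .$$

Fix $K,m\in\mathbb N$, and apply (4.7) to the spliced sets $A_n'$. On $E_i^\delta$, the difference of drifts converges to the corresponding part of $D(k_i)-D(k_i+K1_{E_i})$. On $S_{m,\delta}$, use (4.6) and (4.12). The regrets are bounded by Lemma 4.10 and $G(h1_{E_i})\le\bar G_i$. Let $\delta$ and $\eta$ tend to zero, and then optimize over the $k_i$. This gives
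$$U^K\ge-r+\sum_{i\le m}(\bar G_i^K-\bar G_i)+cK\Theta_m-CK\Theta_m^+-CK^2s_m .$$
Equivalently, $c\,\Theta_m\le J_{r,m,K}$, where
$$J_{r,m,K}=K^{-1}\Big\{U^K+r-\sum_{i\le m}(\bar G_i^K-\bar G_i)\Big\}+C\Theta_m^++CKs_m .$$

This random variable does not depend on the sequence $(A_n)$. It is nonnegative, because a subsequence of $L_{1,n}$ can serve as $(A_n)$. By $\mathbb EU^K\le0$, (4.11) and (3.2),
$$\limsup_m\mathbb EJ_{r,m,K}\le r/K.$$
Hence, almost surely, $\inf_{m,K}J_{r,m,K}=0$ for all $r\in\mathbb N$. This proves (A). In particular, by Lemmas 4.3 and 4.4, $R$ has a unique zero $Z$, and $h_{L_{1,n}}\to Z$ in $L^1$.

**Property (B).** Adding a suitable constant to $Z$ on $E_1$ gives a function with integral zero and finite $R$. Let $h$ be any such function, and let $\eta>0$. Choose $\beta\in(0,1]$ such that
$$G\big((h+u)1_{E_1}\big)\ge G(h1_{E_1})-\eta\qquad(|u|\le\beta).$$
Then choose $m$ with $\sum_{i>m}\int_{E_i}(|h|+|Z|)\,d\sigma\le\beta\ell_1/4$.

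Splice $L_{1,n}$ with targets $k_1+u1_{E_1},k_2,\dots,k_m$, where the $k_i$ are Lipschitz and close to $h1_{E_i}$ in $L^2$. For sufficiently good approximations and small $\delta$, the resulting sets eventually satisfy
$$|V_n-u\ell_1|\le\beta\ell_1/2,\qquad R_n\le R(h)+2\eta,$$
uniformly in $|u|\le\beta$. They form the required crossings. Lemmas 4.3 and 4.4 now give (3.1). ∎

### 4.6 Proofs of Theorems 3.3 and 3.2(ii)

To *cut* a cap from $A$ means to intersect $A$ with $\{a\le1-s\}$, while $s$ increases continuously from $-1$ to the depth $z$. Removing a set $\Gamma$ in this way changes $G_n$ by
$$-\nu_n(\Gamma)-\varepsilon^{-2}\int_\Gamma(f-\lambda)\,d\mu,\qquad\text{where }f-\lambda\le Cz\text{ on }\Gamma.\tag{4.16}$$
We call $q=\mu(Q)/\varepsilon$ the *weight* of the cap $Q$. Both bounds are proved by cutting caps from the set $A^*$ of Lemma 4.8(iii). All depths used are $o(t_n)$, so the sets stay in $\mathcal A(2t_n)$.

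**Upper bound.** For $j=1$, Lemma 4.8(ii) gives $M_n(L_{1,n})=O_{\mathbb P}(\rho)$. Let $b$ be a multiple of $\rho$ so large that $F_{n,b}=F_n$ with probability close to one. On that event, $R_n(A^*)=O_{\mathbb P}(\rho^2)$.

Let $Y$ be a large multiple of $b$. Divide $S$ into consecutive arcs of depth exactly $\varepsilon Y$, leaving one last arc of smaller depth. The last arc lies in an open half-plane bounded by a line through the origin. So the other arcs have total measure at least $c$.

We claim that those of measure at most $s$ have total measure at most $C\rho s^{1/3}+C\rho/Y$. Compare them with the arcs of a polygon $\Pi$ attaining $r_n$ up to a factor 2.

- The arcs of $\Pi$ of measure at most $s$ have total measure at most $C\rho s^{1/3}$.
- There are at most $C\rho s^{-2/3}$ longer arcs of $\Pi$. So our short arcs that contain one of their endpoints have total measure at most $C\rho s^{1/3}$.
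- If one of our arcs lies inside an arc of $\Pi$, its cap lies outside the interior of $\Pi$. By (4.3), such arcs have total measure at most $C\rho/Y$.

This proves the claim. Taking $s=c\rho^{-3}$ with $c$ small, we obtain at most $C\rho^3$ caps $Q_k$ of depth $\varepsilon Y$, with total weight of order $Y$.

Starting from $A^*$, repeatedly cut a cap that the current set does not spoil, with $\theta=\theta_0$. Stop when $V_n=-b$. Throughout this process $M_n\le Cb$. By Lemma 4.9(ii), an unspoiled cap is therefore always available if $Y/b$ is large enough. No cap is used twice, since a cap is spoiled once it has been cut.

We obtain a $b$-crossing. By Lemma 4.9(i) and (4.16), along it $G_n$ falls below $G_n(A^*)$ by at most $\sum_kN_n(Q_k^*)+CYb$. Moreover,
$$\mathbb E\sum_kN_n(Q_k^*)\le C\sum_k\sqrt{q_k}\le C\sqrt{\rho^3Y}=O(\rho^2).$$
Lemma 4.2 gives $R_n(L_{j,n})=O_{\mathbb P}(\rho^2)$ for $j=2,3$. Since $\rho^2=o(n^{1/6})$, Lemmas 4.1 and 4.8(ii) give $M_n(L_{j,n})=O_{\mathbb P}(\rho)$.

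**Lower bound when $\rho_n$ is bounded.** By Lemma 4.5 and Theorem 3.2(i), it suffices to show that $Z\ne0$ and $Z^*\ne0$ almost surely. This is clear if $R(0)=\infty$. Otherwise, take a bounded nonzero $k\in\mathcal C_1$ with integral zero. The process $s\mapsto W(sk)$ is a multiple of Brownian motion, while $D(sk)=O(s^2)$. So $G(sk)>0$ for some $s>0$, and then $R(sk)<R(0)$.

**Lower bound when $\rho_n\to\infty$.** Divide $S$ into consecutive arcs, ending each one when its cap first satisfies $n\mu(Q)z^2=1$. One last arc may remain, with $n\mu(Q)z^2<1$. By (4.3), the complete caps satisfy
$$z_k/\varepsilon=q_k^{-1/2},\qquad q_k\asymp\ell_k^{2/3}\le C,\qquad z_k\le Cn^{-1/4},$$
where $\ell_k$ now denotes the measure of the $k$th arc. The last cap has weight at most $C$. The inscribed polygon just constructed shows that $\rho\le C(1+\sum_kq_k)$.

The caps with $q_k^{-1/2}\le c_1\rho$ have total weight at most $C\sum_k\ell_k\,c_1\rho\le Cc_1\rho$. Discard them, with $c_1$ small. The remaining caps have total weight $\bar q\ge c\rho$, and each satisfies
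$$\sqrt{q_k}\ge c_1\rho\,q_k.\tag{4.17}$$
In particular, their weights tend to zero uniformly.

When one of these caps is cut, $\varepsilon^{-2}\int_\Gamma(f-\lambda)\,d\mu\le Czq/\varepsilon=C_2\sqrt q$, for some constant $C_2$. Call $Q$ *good* if it has the following three properties.

1. $\nu_n(Q)\le-(C_2+2)\sqrt q$.
2. $|\nu_n(\Gamma)-\nu_n(Q)|\le\sqrt q$ for all convex $\Gamma\subset Q^*$ with $\mu(\Gamma\triangle Q)\le\theta\mu(Q)$.
3. $N_n(Q^*)\le\sqrt q/\theta$.

Since $nP(Q)\asymp z^{-2}\to\infty$ uniformly, the binomial central limit theorem shows that property 1 has probability at least some $p_0>0$. For different caps these events are negatively correlated, because they are lower-tail events for distinct multinomial cells (Mallows, 1968). By Chebyshev's inequality, the caps with property 1 have total weight at least $p_0\bar q/2$, with probability tending to one.

By Lemma 4.6, property 2 or 3 fails with probability at most $C\theta^{1/4}+o(1)$. Given $\eta>0$, Markov's inequality lets us fix $\theta\le\theta_0$ so that, for large $n$, the good caps have total weight at least $p_0\bar q/4$ with probability at least $1-\eta$. We work on this event.

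Let $b=\beta\rho$ with $\beta$ small. Starting from $A^*$, repeatedly cut a good cap that the current set does not spoil, and stop when $V_n=-b$. Throughout, $M_n\le Cb$. So by Lemma 4.9(ii) such a cap is always available, provided that $C\theta^{-2}b<p_0\bar q/4$.

A completed cut lowers $V_n$ by at most $2q$ and raises $G_n$ by at least $\sqrt q$. By (4.17), it raises $G_n$ by at least $c\rho$ times the decrease in $V_n$. During a cut, $G_n$ falls by at most $(C_2+1/\theta)\sqrt q\le1$.

The part of this process between $V_n=b$ and $V_n=-b$ is a $b$-crossing. Since $V_n(A^*)\ge2b$, at every point of it the completed cuts have lowered $V_n$ by at least $b-1$. So along the crossing,
$$G_n\ge G_n(A^*)+c\rho(b-1)-1\ge F_{n,b}+(c\beta-C\beta^2)\rho^2-o_{\mathbb P}(\rho^2).$$
For small $\beta$, Lemma 4.2 now gives $G_n(L_{j,n})>F_{n,b}\ge0$ for $j=1,2,3$, with probability at least $1-\eta-o(1)$. In that case $L_{j,n}\in\mathcal A_n$ by Lemma 4.1, and hence $M_n(L_{j,n})>\beta\rho$.

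This proves Theorem 3.3. Theorem 3.2(ii) follows from it and Lemma 4.5. ∎

## References

Bárány, I. and Larman, D. G. (1988). Convex bodies, economic cap coverings, random polytopes. *Mathematika* 35.

Berthet, P. and Einmahl, J. H. J. (2022). Cube root weak convergence of empirical estimators of a density level set. *Ann. Statist.* 50, 1423–1446. arXiv:2006.02229.

Brunel, V.-E. (2013). Adaptive estimation of convex polytopes and convex sets from noisy data. *Electron. J. Stat.* 7.

Cai, T. T., Guntuboyina, A. and Wei, Y. (2018). Adaptive estimation of planar convex sets. *Ann. Statist.* 46.

Chen, Y. and Wellner, J. A. (2016). On convex least squares estimation when the truth is linear. *Electron. J. Stat.* 10, 171–209.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2014). Gaussian approximation of suprema of empirical processes. *Ann. Statist.* 42.

Dembin, B., Elboim, D., Hadas, D. and Peled, R. (2024). Minimal surfaces in random environment. Preprint.

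Einmahl, J. H. J. and Khmaladze, E. V. (2011). Central limit theorems for local empirical processes near boundaries of sets. *Bernoulli* 17, 545–561.

Ekeland, I. (1974). On the variational principle. *J. Math. Anal. Appl.* 47.

Groeneboom, P. (1989). Brownian motion with a parabolic drift and Airy functions. *Probab. Theory Related Fields* 81.

Hartigan, J. A. (1987). Estimation of a convex density contour in two dimensions. *J. Amer. Statist. Assoc.* 82.

Kallenberg, O. (2002). *Foundations of Modern Probability*, 2nd ed. Springer.

Kim, J. and Pollard, D. (1990). Cube root asymptotics. *Ann. Statist.* 18.

Mallows, C. L. (1968). An inequality involving multinomial probabilities. *Biometrika* 55.

Müller, D. W. and Sawitzki, G. (1991). Excess mass estimates and tests for multimodality. *J. Amer. Statist. Assoc.* 86.

Polonik, W. (1995). Measuring mass concentrations and estimating density contour clusters: an excess mass approach. *Ann. Statist.* 23, 855–881.

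Polonik, W. (1997). Minimum volume sets and generalized quantile processes. *Stochastic Process. Appl.* 69, 1–24.

Ranga Rao, R. (1962). Relations between weak and uniform convergence of measures with applications. *Ann. Math. Statist.* 33.

Tsybakov, A. B. (1997). On nonparametric estimation of density level sets. *Ann. Statist.* 25, 948–969.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.
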